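\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Meromorphic modular forms with irrational cycle integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
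L\"obrich and Schwagenscheidt showed that a linear combination of cycle integrals of the meromorphic modular form $f_{k,P}$ is rational for every positive definite binary quadratic form $P$, provided that a certain cusp form vanishes. We prove that this condition is also necessary, for all $k$ and all levels. If it fails and $k\ge2$, then for almost all $P$ the combination is irrational, and not even algebraic of small degree. For CM points close to the cusp and off finitely many explicit vertical lines, the number of exceptions of each discriminant is uniformly bounded.
\end{abstract}

\maketitle

\section{Introduction}

Geodesic cycle integrals equip spaces of modular forms with rational structures which are quite different from the one given by Fourier coefficients. The basic examples, studied by Kohnen and Zagier \cite{KZ} and by Katok \cite{Katok}, are the series
\begin{equation}\label{fdef}
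f_{k,Q_0}(z):=\frac{|D|^{k-\frac12}}{\pi}\sum_{Q\in[Q_0]}Q(z,1)^{-k},
\end{equation}
where $[Q_0]$ is a class of integral binary quadratic forms of discriminant $D$. An indefinite form $A$ gives a cusp form $f_{k,A}$ of weight $2k$. A positive definite form $P$ gives a meromorphic modular form $f_{k,P}$ with poles on the orbit of the root $\tau_P\in\H$ of $P(z,1)$. Its cycle integral along the closed geodesic $c_A$ attached to $A$ is
\[
\cC(f_{k,P},A):=\int_{c_A}f_{k,P}(z)A(z,1)^{k-1}dz .
\]
In level one, for $P=[1,1,1]$, $A=[1,1,-1]$ and $k=2,4,6$, L\"obrich and Schwagenscheidt \cite{LS} found the values $4$, $20$ and $142.36448\ldots$. They explained the first two by proving that $\sum_A a_A\cC(f_{k,P},A)$ is rational whenever the integers $a_A$ satisfy $\sum_A a_Af_{k,A}=0$. This extended a result of Alfes-Neumann, Bringmann and Schwagenscheidt \cite{ABS}. Further rationality theorems were obtained in \cite{ABMS,LS2,Schw}, and Du \cite{Du} recently established relations between Heegner cycles of the kind suggested by Conjecture~2.5 of \cite{LS}.

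All of these results give sufficient conditions for rationality. For $k\ge2$ we know of no published proof that any of the numbers $\cC(f_{k,P},A)$ is irrational. Modulo $\Q$, such a number is the real part of a derivative of the Eichler integral of $f_{k,A}$ at $\tau_P$, up to an elementary factor. But $f_{k,A}$ is normalized by its periods, so it would not be enough to prove the irrationality of such values for cusp forms with algebraic Fourier coefficients. In geometric terms, one has to show that the complex Abel--Jacobi image of a Heegner cycle has infinite order. Schoen \cite{Schoen} and Lilienfeldt \cite{Lil} proved that Heegner cycles generate subgroups of infinite rank in Griffiths groups. However, they exclude torsion by means of \'etale cohomology, which does not settle the question for the complex images.

The purpose of this paper is to prove that the rationality criteria of \cite{LS} are necessary as well as sufficient, and that irrationality is the rule as soon as they fail.

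\section{Statement of results}

We use the notation of \cite{LS}. Let $k,N\ge1$ and $\Gamma=\Gamma_0(N)$. Let $\cQ_D$ be the set of integral forms $[a,b,c]$ of discriminant $D$ with $N\mid a$, taken positive definite if $D<0$. The classes in \eqref{fdef} are $\Gamma$-classes. As in \cite{LS}, the series are regularized by Hecke's trick if $k=1$, and a cycle integral through a pole is a principal value.

Fix a finite family $\cQ$ of indefinite forms of non-square discriminants and integers $a_A$ for $A\in\cQ$. Fix also a Hecke operator $T_{\underline\lambda}=\sum_{(n,N)=1}\lambda_nT_n$, where the sum is finite and $\lambda_n\in\Z$. The identity is allowed. For positive definite $P$ we put
\[
\cI(P):=\sum_{A\in\cQ}a_A\,\cC(f_{k,P}|T_{\underline\lambda},A),\qquad\text{and}\qquad
f:=\sum_{A\in\cQ}a_Af_{k,A}|T_{\underline\lambda}\in S_{2k}(\Gamma).
\]

\begin{theorem}\label{thm converse}
Let $K$ be an imaginary quadratic field. The following are equivalent.
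\begin{enumerate}
\item The cusp form $f$ vanishes.
\item $\cI(P)$ is rational for every positive definite form $P$.
\item The numbers $\cI(P)$ with $\tau_P\in K$ span a finite-dimensional $\Q$-vector space.
\item The numbers $\cI(P)$ with $\tau_P\in K$ are algebraic of bounded degree.
\end{enumerate}
\end{theorem}

The implication from (1) to (2) is due to L\"obrich and Schwagenscheidt \cite[Theorems 2.1 and 2.3]{LS}. Taking $T_{\underline\lambda}$ to be the identity gives the converse of the first of these theorems. The converse of the second reads as follows.

\begin{corollary}\label{cor hecke}
Let $k\ge2$. The forms $f_{k,P}|T_{\underline\lambda}$ have rational cycle integrals for all $P$ if and only if $\sum_n\lambda_nc_g(n)=0$ for all $g=\sum_n c_g(n)q^n\in S_{2k}(\Gamma)$.
\end{corollary}

Theorem~\ref{thm converse} follows from a uniform result on CM points close to the cusp. For $u\in\Q/\Z$ let
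\[
f_u(z):=\sum_{n\ge1}\Re\big(c_f(n)e^{2\pi inu}\big)e^{2\pi inz}.
\]
We call $u$, and every CM point with real part $u$, \emph{regular} if $f_u\neq0$. If $f\ne0$, then all but finitely many $u$ are regular. If $\tau_P$ is not regular, then $\cI(P)$ is rational by Lemma~\ref{lem formula} below, so such points have to be excluded.

\begin{theorem}\label{thm uniform}
Suppose that $f\neq0$ and let $s\ge1$. There are $B\in\mathbb N$ and $\eta>0$ such that the following holds for every integer $d<0$. Take $B$ positive definite forms whose CM points are regular, distinct modulo $\Z$, and of the shape
\[
\frac{\alpha\sqrt d+\beta}{\gamma},\qquad \alpha,\beta,\gamma\in\Z,\quad 1\le\alpha,\gamma\le|d|^\eta .
\]
Then there are $P_1,\dots,P_s$ among them such that $1,\cI(P_1),\dots,\cI(P_s)$ are linearly independent over every number field of degree at most $|d|^\eta$.
\end{theorem}

In particular, consider the forms $P=[a,b,c]\in\cQ_d$ with $-a<b\le a\le\frac12|d|^\eta$ and $\tau_P$ regular. With a number of exceptions bounded independently of $d$, the number $\cI(P)$ is transcendental or has degree greater than $|d|^\eta$.

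The proof uses Siegel's method for $G$-functions \cite{Siegel,Bombieri,Andre}. The use of Eichler integrals in irrationality proofs goes back to Beukers \cite{Beukers}, and CM points near the cusp also play a central role in \cite{Schoen,Lil}. The classical theorems on $G$-functions concern points whose height is large compared with their degree, and do not apply to singular moduli. Here the large degree is an advantage, since it makes the zero estimate very strong.

\begin{remark}
If $\cQ_d\ne\emptyset$, then every prime $p\nmid2N$ with $\left(\frac dp\right)=1$ yields a form $[Np,b,c]\in\cQ_d$, and its CM point is regular unless $p$ lies in a fixed finite set. So for $f\ne0$ the dimension of the $\Q$-span of $\{\cI(P):P\in\cQ_d\}$ tends to infinity, provided that the number of such $p\le|d|^\varepsilon$ does for each $\varepsilon>0$. This holds along a set of discriminants of density one. It holds along all discriminants given the zero-free half-plane for Dirichlet $L$-functions announced in \cite{QRH}. None of our theorems depends on \cite{QRH}.
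\end{remark}

Our last theorem concerns arbitrary CM points. The number of classes $P\in\cQ_d/\Gamma$ with $-x\le d<0$ has order of magnitude $x^{3/2}$.

\begin{theorem}\label{thm almost all}
Suppose that $k\ge2$ and $f\ne0$. There is $\eta>0$ such that only $o(x^{3/2})$ of these classes have the property that $\cI(P)$ is algebraic of degree at most $|d|^\eta$.
\end{theorem}

Here $\tau_P$ and $-\overline{\tau}_P$ have to be treated as independent variables. We construct the auxiliary function by the box principle, following Waldschmidt \cite{Wald}. The zero estimate is in the manner of Philippon \cite{Phil}, and the use of an effective Nullstellensatz goes back to Masser and W\"ustholz \cite{MW}.

\begin{example}
Let $N=1$, $k=6$ and $A=[1,1,-1]$. By \cite{KZ2}, $f_{6,A}$ is a non-zero real multiple of $\Delta$, because the coefficient of $q^5$ in the corresponding form of weight $13/2$ is $120$. Hence $\cC(f_{6,P},A)$ is irrational for almost all $P$, although $2\cC(f_{6,P},A)+\cC(f_{6,P},[1,0,-2])$ is always rational by \cite{LS}. Moreover, Theorem~\ref{thm key} with $t=1$, applied to the forms $\Delta(\mu z)$, shows that for every sufficiently large $n$ at least one of the numbers
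\[
\cC\big(f_{6,[1,0,\mu^2n]},A\big),\qquad \mu=1,\dots,15,
\]
is irrational.
\end{example}

\begin{remark}
We do not prove that any of these numbers is transcendental. Nor does the method reach a specified small discriminant, so the irrationality of the number $142.36448\ldots$ remains open. Our constants are ineffective, as we use Siegel's bound for class numbers.
\end{remark}

Section~\ref{sec prelim} reduces the problem to Eichler integrals and studies their differential equation. The Diophantine argument near the cusp occupies Section~\ref{sec cusp}, and Theorems~\ref{thm converse} and~\ref{thm uniform} are deduced in Section~\ref{sec proofs}. The last two sections contain the proof of Theorem~\ref{thm almost all}.

\section{Preliminaries}\label{sec prelim}

\subsection{Eichler integrals}
Write $\tau=u+iv$, $q=e^{2\pi i\tau}$, $\theta=\frac1{2\pi i}\frac{\partial}{\partial\tau}$ and $r=2k-1$. The operator $\vartheta_w=\theta-\frac{w}{4\pi v}$ is $-\frac1{4\pi}$ times the raising operator in weight $w$. We put $\vartheta^{k-1}=\vartheta_{-2}\circ\dots\circ\vartheta_{2-2k}$, so that $\vartheta^{k-1}1=\frac{(2k-2)!}{(k-1)!}(4\pi v)^{1-k}$. For a cusp form $g=\sum_{\xi>0}c_g(\xi)q^\xi$ of weight $2k$ on a congruence subgroup we set
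\[
\cE_g:=\sum_{\xi>0}c_g(\xi)\xi^{-r}q^\xi,\qquad \Xi_g:=\vartheta^{k-1}\cE_g .
\]
Let $g^c$ be the form with the complex conjugate coefficients. For $\mu\in\Q_{>0}$ and $\mu'\in\Q$ the Fourier expansion gives
\begin{equation}\label{eq symmetries}
\overline{\Xi_g(\tau)}=\Xi_{g^c}(-\overline\tau),\qquad
\Xi_{g(\mu\,\cdot\,+\mu')}(\tau)=\mu^{-k}\,\Xi_g(\mu\tau+\mu').
\end{equation}

\begin{lemma}\label{lem formula}
Let $\tilde f=2^{k+1}(k-1)!\,(4\pi)^{-k}f$. For $P\in\cQ_d$ with stabilizer $\overline\Gamma_P$ in $\Gamma/\{\pm1\}$ we have
\[
\cI(P)\equiv\frac{|d|^{\frac{k-1}2}}{|\overline\Gamma_P|}\,\Re\Xi_{\tilde f}(\tau_P)\pmod\Q .
\]
Moreover, $\Re\Xi_{\tilde f}(u+iv)=\Xi_{\tilde f_u}(iv)$ for $u\in\Q$.
\end{lemma}

\begin{proof}
By \cite[Theorem 4.1, Corollary 4.3 and Section 6]{LS}, $\cI(P)$ is the sum of two terms. The first comes from local polynomials and is rational by \cite[Lemmas 5.1 and 5.2]{LS}. The second is
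\[
\frac{2^k(k-1)!\,|d|^{\frac{k-1}2}}{(4\pi)^k|\overline\Gamma_P|}\;
\vartheta^{k-1}\Big(\cE_f-\frac{(4\pi)^{r}}{(2k-2)!}f^*\Big)(\tau_P),
\]
where $f^*$ is the non-holomorphic Eichler integral. Its Fourier expansion is
\[
-\frac{(4\pi)^{r}}{(2k-2)!}f^*=\sum_{n\ge1}\overline{c_f(n)}\,n^{-r}\phi_n,\qquad
\phi_n=\overline q^{\,n}\sum_{l=0}^{2k-2}\frac{(4\pi nv)^l}{l!}.
\]
Both $\vartheta^{k-1}\phi_n$ and $\overline{\vartheta^{k-1}q^n}$ are Laplace eigenfunctions with eigenvalue $k(1-k)$, and both are $e^{-2\pi inu}$ times a decaying function of $v$. So they are proportional. As $v\to0$ both are asymptotic to $e^{-2\pi inu}\vartheta^{k-1}1$, so they are equal. This proves the congruence. The last assertion follows from \eqref{eq symmetries}.
\end{proof}

\subsection{The differential equation}\label{sec ode}
Put $J=j(j-1728)$, $\H^\circ=\{\tau\in\H:J(\tau)\ne0\}$ and $\partial=d/dj=(\theta j)^{-1}\theta$. Let $F$ be the field of modular functions of level $M$ with Fourier coefficients in $\Q(\zeta_M)$. We use the following standard facts, see \cite[Chapter 6]{Shimura}.
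\begin{itemize}
\item The extension $F/\Q(j)$ is Galois of degree at most $M^4$.
\item The ring $F^\circ$ of functions in $F$ which are holomorphic on $\H^\circ$ is the integral closure of $\Q[j,1/J]$. Its values at a CM point $\tau_*\in\H^\circ$ form a field $F(\tau_*)$ of degree at most $M^4$ over $\Q(j(\tau_*))$.
\item A function in $F$ which is holomorphic on $\H$ and has coefficients in $\Z[\zeta_M]$ at all cusps is integral over $\Z[j]$.
\end{itemize}

Let $g_1,\dots,g_\ell\in S_{2k}(\Gamma(M))$ be linearly independent, with coefficients in $\Q(\zeta_M)$. After multiplying by an integer, we assume that their coefficients at all cusps lie in $\Z[\zeta_M]$. Let $U$ be the space of $\ell$-tuples $p=(p_i)$ of complex polynomials in $\tau$ of degree less than $r$. It has dimension $\nu=r\ell$. For $p\in U$ put
\[
X_{i,a}(\tau,p):=\partial^a\big((\theta j)^{k-1}(\cE_{g_i}+p_i)\big)(\tau),\qquad 1\le i\le\ell,\quad 0\le a<r .
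\]
The vector $(X_{i,a})_a$ is obtained from $(\theta^a(\cE_{g_i}+p_i))_a$ by a triangular matrix $\mathcal B$, whose diagonal entries are powers of $\theta j$. This matrix lies in $\mathrm{GL}_r(\Z((q)))$, and it is holomorphic and invertible on $\H^\circ$. So for $\tau\in\H^\circ$ the map $p\mapsto X(\tau,p)$ is an affine isomorphism $U\to\C^\nu$.

By Bol's identity the operator $(\theta j)^{-k}\circ\theta^r\circ(\theta j)^{1-k}$ is $\mathrm{SL}_2(\Z)$-invariant. Hence it equals $\partial^r+\sum_{a<r}e_a\partial^a$ with $e_a\in\Q[j,1/J]$. We regard the $X_{i,a}$ also as indeterminates, and extend $\partial$ to a derivation of $F^\circ[X]$ by
\[
\partial X_{i,a}=X_{i,a+1}\quad(a<r-1),\qquad
\partial X_{i,r-1}=(\theta j)^{-k}g_i-\sum_{a<r}e_aX_{i,a}.
\]
It does not increase the degree in $X$. For $\Phi\in F^\circ[X]$, let $\Phi(\tau,X)\in\C[X]$ be obtained by evaluating the coefficients at $\tau$, and put $\Phi[\tau,p]=\Phi(\tau,X(\tau,p))$. Then $(\partial\Phi)[\tau,p]=\partial(\Phi[\tau,p])$.

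\begin{lemma}\label{lem linear form}
For each CM point $\tau_*\in\H^\circ$ there are linear forms $\xi_i=X_{i,k-1}+\sum_{a<k-1}c_aX_{i,a}$ with $c_a\in\Q(j(\tau_*))$ such that
\[
\xi_i(X(\tau_*,p))=\Xi_{g_i}(\tau_*)+(\vartheta^{k-1}p_i)(\tau_*)\qquad\text{for all }p\in U .
\]
\end{lemma}

\begin{proof}
Let $\psi=\vartheta_2(\theta j)/(\theta j)^2$. Then $\vartheta_{2w}((\theta j)^wy)=(\theta j)^{w+1}(\partial+w\psi)y$, and so
\[
\vartheta^{k-1}\circ(\theta j)^{1-k}=(\partial-\psi)\cdots(\partial-(k-1)\psi).
\]
By Ramanujan's differential equations, the ring $\Q[j,1/J,E_2^*E_4/E_6]$ contains $\psi$ and is stable under $\partial$. Finally, $E_2^*E_4/E_6$ takes a value in $\Q(j(\tau_*))$ at $\tau_*$ by \cite[Theorem A1]{Masser}.
\end{proof}

\subsection{Monodromy}\label{sec monodromy}
The group $\Gamma(M)$ acts on $U$ by the affine maps $p\star\gamma=((\cE_{g_i}+p_i)|_{2-2k}\gamma-\cE_{g_i})_i$, and $\Phi[\gamma\tau,p]=\Phi[\tau,p\star\gamma]$. We use the following observation.
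\begin{enumerate}
\item[$(*)$] Let a group act by affine maps on a finite-dimensional complex vector space $V$, with semisimple linear part. If its Zariski closure does not contain all translations, then the induced affine action on some irreducible quotient of $V$ has a fixed point.
\end{enumerate}
Indeed, the translations in the closure form a subrepresentation $V_0$. The quotient of the closure by $V_0$ is reductive, so it has a fixed point on $V/V_0$.

\begin{lemma}\label{lem monodromy}
The Zariski closure of any subgroup of finite index in $\Gamma(M)$, acting on $U$, contains all translations.
\end{lemma}

\begin{proof}
The irreducible quotients of $U$ are given by $p\mapsto\sum c_ip_i$ with $c\ne0$. A fixed point would make the period cocycle of $\sum c_ig_i\ne0$ a coboundary, which contradicts the Eichler--Shimura isomorphism.
\end{proof}

\subsection{Arithmetic estimates}
A singular modulus of discriminant $d$ has degree $h(d)\gg_\varepsilon|d|^{1/2-\varepsilon}$ by Siegel's theorem. Its conjugates $j'$ satisfy
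\begin{equation}\label{eq height}
\sum_{j'}(1+\log^+|j'|)\ll\sum_{[a,b,c]\text{ reduced}}\frac{\sqrt{|d|}}a\ll_\varepsilon|d|^{1/2+\varepsilon},
\end{equation}
since each $a\le\sqrt{|d|}$ occurs $O_\varepsilon(a^\varepsilon\gcd(a,d)^{1/2})$ times. The next lemma is an explicit form of Galochkin's condition.

\begin{lemma}\label{lem derivatives}
There are positive integers $\kappa$ and $C$, depending only on $k$, with the following property. Let $\tau_*\in\H^\circ$ be a CM point, let $\delta\ge1$, and put
\[
\mathfrak m_n=M^{2n}\lcm(1,\dots,n)^{r\delta}J(\tau_*)^{\kappa n}.
\]
Let $\Phi$ be a monomial of degree at most $n$ in $j$ and at most $\delta$ in $X$, and let $s\le n$. Then the coefficients of $\mathfrak m_n\frac1{s!}(\partial^s\Phi)(\tau_*,X)$ are integers of $F(\tau_*)$. If $n$ is large in terms of $\tau_*$, $\delta$ and the $g_i$, their images under any embedding $\sigma$ are bounded by
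\[
\exp\big(Cn(\delta+\log M+\log^+|\sigma j(\tau_*)|)\big).
\]
\end{lemma}

\begin{proof}
Choose $\kappa\ge1$ such that $J^\kappa e_a$ and $J^\kappa(\theta j)^{-k}$ are holomorphic on $\H$. Since $J/\theta j$ is holomorphic, so are the coefficients of $J^{\kappa s}\partial^sX_{i,a}$.

Let $\mathcal R=\Z[\zeta_M]((q^{1/M}))$. We have $q\in j^{-1}+j^{-2}\Z[[j^{-1}]]$, so replacing $j$ by $j+\epsilon$ multiplies $q$ by an element of $1+\epsilon\Z[[q,\epsilon]]$. Also $M^{2l}\binom\xi l\in\Z$ for $\xi\in\frac1M\Z$. Therefore $\partial^s/s!$ maps $\mathcal R$ into $M^{-2s}\mathcal R$.

The variables $(Z_a)=\mathcal B^{-1}(X_{i,a})$ satisfy $\partial Z_a=(\theta j)^{-1}Z_{a+1}$, where $Z_r=g_i\in\mathcal R$. Hence
\[
\frac{\partial^sZ_a}{s!}=\frac1s\sum_{s_1+s_2=s-1}\frac{\partial^{s_1}(\theta j)^{-1}}{s_1!}\,\frac{\partial^{s_2}Z_{a+1}}{s_2!}.
\]
By descending induction on $a$, we find $M^{2s}\lcm(1,\dots,s)^{r-a}\partial^sZ_a/s!\in\mathcal R[Z]$. So the coefficients of $M^{2s}\lcm(1,\dots,s)^rJ^{\kappa s}\partial^sX_{i,a}/s!$ have expansions in $\mathcal R$. Replacing $g_i$ by $g_i|\gamma$ with $\gamma\in\mathrm{SL}_2(\Z)$ gives the same at the other cusps. These coefficients are thus integral over $\Z[j]$, and Leibniz' rule gives the first assertion.

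Choose $\tau'$ with $j':=j(\tau')=\sigma j(\tau_*)$. There is $\varsigma\in\mathrm{Gal}(F/\Q(j))$ with $\sigma(\phi(\tau_*))=\phi^\varsigma(\tau')$ for all $\phi\in F^\circ$, and $\varsigma$ commutes with $\partial$ on $F$. The solutions of the conjugate differential system are holomorphic on the closed disc about $j'$ of radius $\varrho=\frac12\min(1,|j'|,|j'-1728|)$. The conjugate of $\frac1{s!}(\partial^s\Phi)(\tau_*,X)$ is the $s$-th Taylor coefficient of $\Phi$ along the solution with initial value $X$. By Cauchy's estimate its coefficients are $O((1+|j'|)^n\varrho^{-n})$, with a constant independent of $n$. Since $|J(\tau')|/\varrho\ll(1+|j'|)^2$ and $\lcm(1,\dots,n)\le3^n$, the bound follows.
\end{proof}

The transcendental constants in $f$ will be handled by a variant of Liouville's inequality.

\begin{lemma}\label{lem liouville}
Let $L\subset\C$ be a number field, $\omega\in\C^t$, $e\ge1$ and $w=\binom{t+e}t$. Let $\Psi_0\in L[T_1,\dots,T_t]$ satisfy $\Psi_0(\omega)\ne0$. Then there is $C>0$ with the following property. Suppose that $\Psi_0$ lies in the span of a finite set of polynomials $\Psi\in\mathcal O_L[T]$ of degree at most $e$, whose coefficients are bounded by $B_\sigma\ge1$ under each embedding $\sigma$ of $L$. Then
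\[
\max_\Psi|\Psi(\omega)|\ge C\prod_\sigma B_\sigma^{-w}.
\]
\end{lemma}

\begin{proof}
Select a basis $\Psi_1,\dots,\Psi_{w'}$ of the span from the set, so that $w'\le w$. Let $\mathfrak d\in\mathcal O_L$ be a non-zero maximal minor of its coefficient matrix. Cramer's rule gives $\mathfrak d\Psi_0=\sum\mathfrak d_i\Psi_i$ with $|\mathfrak d_i|\ll B_{\mathrm{id}}^w$. As the norm of $\mathfrak d$ is a non-zero integer, $|\mathfrak d|\gg\prod_{\sigma\ne\mathrm{id}}B_\sigma^{-w}$. Now evaluate at $\omega$.
\end{proof}

\section{Eichler integrals near the cusp}\label{sec cusp}

In this section we prove the following result, in which $\omega_1,\dots,\omega_t$ are arbitrary complex numbers.

\begin{theorem}\label{thm key}
Let $k,\ell,t\ge1$, and put $m=3t+12$ and $\nu=(2k-1)\ell$. Let $d<0$ be an integer with $|d|$ sufficiently large in terms of $k,\ell,t$. Let $E\supset\Q(\zeta_M)$ be a number field, where $M$ and $[E:\Q]$ are at most $|d|^{1/(24\nu)}$. Let $g_1,\dots,g_\ell$ be as in Section~\ref{sec ode}, and let $G_1,\dots,G_m$ be $\C$-linearly independent elements of $\sum_{b,i}E\,\omega_bg_i$. Then the numbers $\Xi_{G_1}(\sqrt d),\dots,\Xi_{G_m}(\sqrt d)$ do not all lie in $E$.
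\end{theorem}

We begin with a version of Shidlovskii's lemma which takes the conjugates of the point into account.

\begin{lemma}\label{lem shidlovskii}
Let $\tau_*\in\H^\circ$ be a CM point such that $j(\tau_*)$ has degree $h\ge2M^4\binom{\nu+\delta}\nu$, and let $n$ be sufficiently large. If $0\ne\Phi\in\Z[j,X]$ has degree at most $n$ in $j$ and at most $\delta$ in $X$, then the span of the polynomials $(\partial^s\Phi)(\tau_*,X)$ with $s\le n$ contains $1$.
\end{lemma}

\begin{proof}
Write $\Phi[\tau,p]=\sum_{b=1}^\varrho y_b(\tau)\pi_b(p)$ with linearly independent functions $y_b$ and linearly independent polynomials $\pi_b$. Then $1\le\varrho\le\binom{\nu+\delta}\nu$. The span $V$ of the $\pi_b$ is the span of all $\Phi[\tau,\cdot\,]$, so it is stable under $\Gamma(M)$. By Lemma~\ref{lem monodromy} it is stable under translations, hence under differentiation. Therefore $1\in V$.

Let $W\ne0$ be the Wronskian of the $y_b$ with respect to $\partial$. As a polynomial expression in $p$, the wedge product $\Phi\wedge\partial\Phi\wedge\dots\wedge\partial^{\varrho-1}\Phi$ equals $W\,\pi_1\wedge\dots\wedge\pi_\varrho$. Pass to the coordinates $X$. We find a non-zero maximal minor $\phi\in F^\circ$ of the coefficient matrix of $\Phi,\dots,\partial^{\varrho-1}\Phi$, and $\phi/W$ is holomorphic at $\tau_*$.

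After multiplication by a bounded power of $J$, the norm of $\phi$ is a non-zero polynomial in $\Q[j]$ of degree at most $M^4\varrho n+O(1)$. It vanishes to the same order at all $h$ conjugates of $j(\tau_*)$. Hence $W$ has order at most $n/2+O(1)$ at $\tau_*$. Every non-zero linear combination of the $y_b$ therefore has order at most $n/2+O(1)+\varrho\le n$ there. So the vectors $(\partial^sy_b(\tau_*))_b$ with $s\le n$ span $\C^\varrho$, and the polynomials $(\partial^s\Phi)[\tau_*,\cdot\,]$ span $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm key}]
Put $\tau_*=\sqrt d$. Write $G=\mathcal A(\omega)g$, where $\mathcal A(T)$ is an $m\times\ell$ matrix of linear forms over $E$ in $T_1,\dots,T_t$. The matrix $\mathcal A(\omega)$ has rank $m$. Suppose that
\[
z:=\mathcal A(\omega)\,\Xi_g(\tau_*)\in E^m .
\]
Set
\[
\delta=\lfloor|d|^{1/(4\nu)}\rfloor,\qquad \Lambda=\delta^{t+3}n .
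\]
The integer $n$ is taken large in terms of all other data, so that factors independent of $n$ can be absorbed. With this convention, implied constants depend only on $k,\ell,t$.

\emph{The auxiliary polynomial.} The subspace
\[
U_0=\{p\in U:\mathcal A(\omega)(\vartheta^{k-1}p)(\tau_*)=0\}
\]
has dimension $\nu-m$. As coordinates on $U$ we use the coefficients of the powers of $\log q=2\pi i\tau$. With $\omega_0=2\pi\sqrt{|d|}$, the value of $\vartheta^{k-1}(\log q)^a$ at $\tau_*$ is a rational multiple of $\omega_0^{a-k+1}$. By Cramer's rule, $U_0$ has a basis whose coordinates are polynomials over $\mathcal O_E$ of degree $O(1)$ in $\omega_0,\dots,\omega_t$. So $U_0$ lies in the image of a polynomial map $\mathbf p:\C^{\nu-m+t+1}\to U$ of degree $O(1)$ with coefficients in $\mathcal O_E$.

We seek $0\ne\Phi\in\Z[j,X]$ of degree at most $n$ in $j$ and at most $\delta$ in $X$. There are $\gg\delta^\nu n$ unknown coefficients. The function $\Phi[\tau,\mathbf p(w)]$ is a polynomial of degree $O(\delta)$ in $w$ and $\log q$. Its coefficients are Laurent series in $q^{1/M}$, convergent for $v>1$, with exponents greater than $-\Lambda$. We require that all these series vanish to order at least $\Lambda$ in $q$. This amounts to
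\[
\ll\delta^{\nu-m+t+2}M\Lambda\,[E:\Q]\le\delta^{\nu-m+t+3}\Lambda
\]
linear equations over $\Q$. Their denominators are cleared by $\lcm(1,\dots,2M\Lambda)^{r\delta}$. Cauchy's estimate on $v=2$, applied also to the Galois conjugates of the $g_i$, shows that the resulting integers have logarithmic size $\ll\delta M\Lambda\le\delta^2\Lambda$. By Siegel's lemma there is a solution whose largest coefficient $\|\Phi\|$ satisfies
\[
\log\|\Phi\|\ll\frac{\delta^{\nu-m+t+3}\Lambda}{\delta^\nu n}\,\delta^2\Lambda=\frac n\delta .
\]
In particular, $\|\Phi\|\le e^n$.

\emph{The upper bound.} Fix $p\in U_0$. The coefficient of each power of $\log q$ in $\Phi[\tau,p]$ is at most $e^{O(n)}$ on $v=2$. By Schwarz' lemma it is at most $e^{O(n)-2\pi\Lambda(v-2)}$ for $v\ge2$. On the branch of the disc $|j-j(\tau_*)|\le1$ through $\tau_*$ we have $v\ge\sqrt{|d|}-1$. Hence
\begin{equation}\label{eq small}
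\Big|\mathfrak m_n\frac1{s!}(\partial^s\Phi)[\tau_*,p]\Big|\le\exp\big(-2\Lambda\sqrt{|d|}\big)\qquad(s\le n).
\end{equation}

\emph{The lower bound.} Let $\mathfrak d(T)$ be a maximal minor of $\mathcal A(T)$ with $\mathfrak d(\omega)\ne0$. Solve $\mathcal A(T)y=z$ by Cramer's rule for this minor, putting the remaining $y_i$ equal to $0$. Let $X(T)$ be the point with $X_{i,k-1}=y_i$ and all other coordinates $0$. By Lemma~\ref{lem linear form} we have $X(\omega)=X(\tau_*,p)$ for some $p\in U_0$.

Let $L=E\cdot F(\tau_*)$. For a suitable positive integer $c$ independent of $n$, the expressions
\[
\Psi_s(T)=c\,\mathfrak m_n\,\mathfrak d(T)^\delta\frac1{s!}(\partial^s\Phi)(\tau_*,X(T)),\qquad s\le n,
\]
lie in $\mathcal O_L[T]$ and have degree at most $m\delta$. By \eqref{eq small},
\[
|\Psi_s(\omega)|\le\exp\big(-\delta^{t+3}n\sqrt{|d|}\big).
\]
Since $M^4\binom{\nu+\delta}\nu\ll|d|^{5/12}=o(h(4d))$, Lemma~\ref{lem shidlovskii} applies. It shows that the span of the $\Psi_s$ contains $\mathfrak d(T)^\delta$. By Lemma~\ref{lem derivatives} and \eqref{eq height}, their coefficients have bounds $B_\sigma$ with
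\[
\sum_\sigma\log B_\sigma\ll n\delta M^4[E:\Q]\,|d|^{\frac12+\frac1{24\nu}}\ll n\delta^2\sqrt{|d|}.
\]
Now Lemma~\ref{lem liouville}, with $w\ll\delta^t$, gives
\[
\max_s|\Psi_s(\omega)|\ge\exp\big(-O(\delta^{t+2}n\sqrt{|d|})\big).
\]
The two bounds contradict each other for large $|d|$.
\end{proof}

\section{The Proof of Theorems \ref{thm converse} and \ref{thm uniform}}\label{sec proofs}

To apply Theorem~\ref{thm key} we need a supply of independent cusp forms.

\begin{lemma}\label{lem independent}
Let $f\ne0$ and $l\ge1$. There is $B$ such that, for any $B$ distinct pairs $(u,\mu)$ with $u\in\Q/\Z$ regular and $\mu\in\Q_{>0}$, the forms $f_u(\mu z)$ span a space of dimension at least $l$.
\end{lemma}

\begin{proof}
Let $n_1<\dots<n_l$ be the first $l$ indices with $c_f(n)\ne0$. The form $f_u$ has order $n_1$ at $i\infty$ for all but finitely many $u$. So for regular $u$ its order takes only finitely many values, say $w$ of them. If at least $wl$ different $\mu$ occur, then $l$ of the forms $f_u(\mu z)$ have different orders, and we are done.

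Otherwise, if $B>2n_lwl$, some $\mu$ occurs with more than $2n_l$ values of $u$. A non-trivial linear combination of the coefficients of $f_u$ of index $n_1,\dots,n_l$ is a non-zero Laurent polynomial in $e^{2\pi iu}$, with at most $2n_l$ zeros. So these $f_u$ span a space of dimension at least $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm uniform}]
Expand $\tilde f$ in a basis of $S_{2k}(\Gamma)$ with rational Fourier coefficients. Let $\omega_1,\dots,\omega_t$ be its coordinates together with their complex conjugates, and let $m=3t+12$. By enlarging $B$ at the end, we may assume that $|d|$ is large.

For one of the given forms $P$ write $\tau_P=u+\mu\sqrt d$ with $u=\beta/\gamma$ and $\mu=\alpha/\gamma$, and put
\[
G_P(z)=\tilde f_u(\mu z)=\tfrac12\big(\tilde f(\mu z+u)+\tilde f^c(\mu z-u)\big).
\]
By Lemma~\ref{lem formula} and \eqref{eq symmetries},
\begin{equation}\label{eq reduction}
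\cI(P)\in\Q+\Q^\times|d|^{\frac{k-1}2}\,\Xi_{G_P}(\sqrt d).
\end{equation}
Using Lemma~\ref{lem independent}, select $ms$ forms $P$ with linearly independent $G_P$, and divide them into $m$ groups of size $s$. Suppose that for each $i$ the numbers $1$ and $\cI(P)$, with $P$ in the $i$-th group, are linearly dependent over a number field $E_i$ of degree at most $|d|^\eta$.

Let $M$ be $N$ times the product of the $ms$ numbers $\alpha\gamma$. Let $E$ be the compositum of the $E_i$ and $\Q(\zeta_M,\sqrt{|d|})$. For $g$ in the rational basis, the forms $g(\mu z\pm u)$ lie in $S_{2k}(\Gamma(M))$ and have coefficients in $\Q(\zeta_M)$. Choose among them a basis $g_1,\dots,g_\ell$ of their span, so that $\ell\le tms$.

By \eqref{eq reduction}, the $i$-th relation gives a non-zero $E$-linear combination $G_i$ of the $G_P$ in the $i$-th group with $\Xi_{G_i}(\sqrt d)\in E$. The forms $G_1,\dots,G_m$ are linearly independent. We have $M\le N|d|^{2ms\eta}$ and $[E:\Q]\le2M|d|^{m\eta}$, so for small $\eta$ this contradicts Theorem~\ref{thm key}.
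\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm converse} and Corollary~\ref{cor hecke}]
By Lemma~\ref{lem formula}, (1) implies (2), and (2) clearly implies (3) and (4). Suppose that $f\ne0$, and let $d\to-\infty$ with $\Q(\sqrt d)=K$. The number of points allowed in Theorem~\ref{thm uniform} tends to infinity, and each of them is the root of a form with $N\mid a$. So (3) and (4) fail.

The forms $f_{k,A}$ span $S_{2k}(\Gamma)$ for $k\ge2$ by \cite{Katok}. By the theorem, the first condition in the corollary therefore holds if and only if $T_{\underline\lambda}$ annihilates $S_{2k}(\Gamma)$. Taking first Fourier coefficients, this implies the second condition. The reverse implication is \cite[Lemma 6.1]{LS}.
\end{proof}

\section{A zero estimate in two variables}\label{sec zero}

From now on let $k\ge2$, and suppose that $g_1,\dots,g_\ell$ lie in $S_{2k}(\Gamma_0(M))$ and have rational coefficients. Then the curve $Y=\Gamma_0(M)\backslash\H^\circ$ and the vector field $\partial$ on $Y\times\C^\nu$ are defined over $\Q$. We take two copies and mark the second with a prime. This gives commuting vector fields $\partial,\partial'$ on $Y^2\times\C^{2\nu}$, whose leaves are given locally by $(p,p')=\text{constant}$.

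\begin{lemma}\label{lem curves}
There is $n_0=n_0(M)$ with the following property. Let $C\subset Y^2$ be a smooth irreducible locally closed subvariety which dominates both factors. Suppose that its image in the $(j,j')$-plane is not contained in a modular curve of level at most $n_0$. Then the Zariski closure of the monodromy group of $C$ on $U\times U$ contains all translations.
\end{lemma}

\begin{proof}
The image $H$ of $\pi_1(C)$ in $(\Gamma_0(M)/\{\pm1\})^2$ projects onto a subgroup of finite index in each factor. Suppose that the conclusion fails, and apply $(*)$. If the two representations of $H$ on polynomials of degree less than $r$ are not isomorphic, then every irreducible quotient of $U\times U$ factors through one copy of $U$. This contradicts Lemma~\ref{lem monodromy}.

So they are isomorphic. Since $k\ge2$, Goursat's lemma shows that $H$ lies in the graph of an inner automorphism of $\mathrm{PGL}_2$, and $C$ is a curve. Over a finite cover of $C$, the two families of elliptic curves then have isomorphic rational monodromy. Non-isotrivial families with this property are isogenous \cite[\S4.4]{Deligne}. Hence $C$ is parametrized by $(\tau,\alpha\tau)$ for some $\alpha\in\mathrm{GL}_2^+(\Q)$.

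The quotient in $(*)$ is now of the form $(p,p')\mapsto\sum c_ip_i+\sum c_i'\,p_i'|\alpha$. By the Eichler--Shimura isomorphism, $g:=\sum c_ig_i$ equals $-\sum c_i'\,g_i|\alpha$, and so $g\ne0$. The stabilizer of $g$ in $\mathrm{PSL}_2(\R)$ is discrete, so it has covolume at least $\pi/21$. It contains $\Gamma_0(M)$ and $\alpha^{-1}\Gamma_0(M)\alpha$. The intersection of these two groups therefore has index bounded in terms of $M$. This bounds the level of the modular curve defined by $\alpha$.
\end{proof}

Let $\Phi\in\Z[j,j'][X,X']$ be non-zero, of degree at most $n$ in $(j,j')$ and at most $\delta$ in $(X,X')$. Assume that its coefficients have no non-constant common factor. Let $\Sigma$ be the set of points $y\in Y^2$, not above a modular curve of level at most $n_0$, with the following property. There is an affine subspace $Z_y\subset\C^{2\nu}$ of codimension $m$, projecting onto both factors $\C^\nu$, such that all derivatives $\partial^s\partial'^{s'}\Phi$ with $s+s'\le n$ vanish on $\{y\}\times Z_y$. Note that $\Sigma$ is stable under $\mathrm{Aut}(\C)$.

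\begin{proposition}\label{prop zero}
If $n$ is large in terms of $\delta$, $\nu$ and $m$, then $\#\Sigma\ll\delta^m$. The implied constant depends only on $m$, $M$ and the $g_i$.
\end{proposition}

\begin{proof}
Let $V_s$ be the common zero set of the derivatives of $\Phi$ of order at most $s$, and let $b=\lfloor n/(m+2)\rfloor$. For $y\in\Sigma$ choose an increasing chain of irreducible components of $V_{(m+2)b},\dots,V_b,V_0$ containing $\{y\}\times Z_y$. These $m+3$ varieties have codimensions between $1$ and $m+2$, so two consecutive ones coincide. We obtain an index $i$ and a variety $V\supset\{y\}\times Z_y$ which is a component of $V_s$ for all $ib\le s\le(i+1)b$.

We claim that $V$ lies in the fibre over $y$. Otherwise the closure $C$ of its projection to $Y^2$ has positive dimension. Let $\mathcal N_s\subset\C(C)[X,X']$ be the $\C(C)$-span of the derivatives of order at most $s$. Since $b>\binom{2\nu+\delta}\delta$, we have $\mathcal N_s=\mathcal N_{s+1}$ for some $ib\le s<(i+1)b$. Every derivation of $\C(C)$ is a combination of $\partial$ and $\partial'$ with coefficients in $\C(C)$, and so extends to $\C(C)[X,X']$. The extension preserves $\mathcal N_s$, hence the ideal generated by $\mathcal N_s$, hence the minimal primes of this ideal. One of these primes defines $V$. Thus, over a smooth dense open subset of $C$, the fibre of $V$ in the coordinates $(p,p')$ is locally constant and invariant under monodromy.

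If $C$ dominates both factors, then Lemma~\ref{lem curves} applies because $y\in C$, and it gives $V=C\times\C^{2\nu}$. If $C=\{y_1\}\times Y$, then Lemma~\ref{lem monodromy} gives $V=C\times V'\times\C^\nu$ for some $V'\subset\C^\nu$. Since $Z_y$ projects onto the first factor, again $V=C\times\C^{2\nu}$. The remaining case is symmetric. In all cases the coefficients of $\Phi$ vanish on $C$, contrary to our assumption. This proves the claim.

Thus $V=\{y\}\times V_y$, where $V_y\subset\C^{2\nu}$ has codimension $m'\le m$. It suffices to bound the size of a finite set of points $y\in\Sigma$ with the same $i$ and $m'$. A generic affine $m'$-plane $\Pi$ meets each $V_y$ transversally at a smooth point $w_y$ such that $(y,w_y)$ is on no other component of $V_{ib}$. Then $(y,w_y)$ is an isolated common zero on $Y^2\times\Pi$ of the derivatives of order at most $ib$. The leaves through $V$ sweep out a germ of a manifold, which meets $Y^2\times\Pi$ in a smooth surface through this point. Since $V\subset V_{(i+1)b}$, the restrictions of those derivatives to this surface vanish to order greater than $b$ at the point. So the zero has multiplicity at least $b^2/2$.

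Multiply the derivatives by $(JJ')^{\kappa n}$, and take $m'+2$ generic linear combinations. The points $(y,w_y)$ remain isolated zeros, with at least the same multiplicities. The combinations have degree at most $\delta$ on $\Pi$, and poles of order $O(n)$ along the cusps. They are thus sections of a globally generated line bundle on $X_0(M)^2\times\mathbb P^{m'}$ with top self-intersection number $O(n^2\delta^{m'})$. This number bounds the sum of the multiplicities of the isolated zeros \cite[Theorem 12.2]{Fulton}. Since $b\gg n$, the proposition follows.
\end{proof}

\section{The Proof of Theorem \ref{thm almost all}}

Let $t=\dim S_{2k}(\Gamma)$ and put
\[
e_0=(2t+1)^2+4,\qquad m=21e_0,\qquad \eta=\frac1{24e_0m}.
\]
Call a class $P\in\cQ_d/\Gamma$ \emph{exceptional} if $\cI(P)$ is algebraic of degree at most $|d|^\eta$. Suppose that, along a sequence $x\to\infty$, there are $\gg x^{3/2}$ exceptional classes with $|d|\le x$. We pass to subsequences freely.

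\subsection{Points with many relations}
The forms with $|d|\le x$ and with root in a given relatively compact disc are the lattice points in a bounded region dilated by $\sqrt x$. In particular, they are equidistributed in residue classes. There are $O(x^{3/2}/v_0)$ reduced forms whose root has imaginary part greater than $v_0$. It follows that, at any fixed level and for any $\varepsilon>0$, all but $\varepsilon x^{3/2}$ classes have a root in some fixed compact subset of $\H^\circ$. Moreover, for an odd prime $l$, at least $4/9$ of the triples modulo $l$ have $\left(\frac dl\right)=1$. So there are a prime $l\nmid2N$ and $\rho>0$ such that at least $\rho x^{3/2}$ exceptional classes have $\left(\frac dl\right)=1$. We only consider such $d$.

Let $M=Nl^w$, and consider the $\Gamma_0(M)$-classes of forms with $M\mid a$. Over each class of level $N$ there are at most two of them, since a form has two zeros in $\mathbb P^1(\Z/l^w\Z)$. So their number is at most $C_1x^{3/2}$, with $C_1$ independent of $w$. For $\mu\mid l^w$ the map
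\[
\pi_\mu:[a,b,c]\mapsto[a/\mu,b,c\mu]
\]
preserves $d$ and sends $\tau$ to $\mu\tau$. It is surjective onto the classes of level $N$, because each of them contains a form with $l^w\mid a$ and $l^w\mid c$.

Let $\mu_0$ be a power of $l$ exceeding the order at $i\infty$ of every non-zero form in $S_{2k}(\Gamma)$. Take $w$ so large that at least $2C_1m/\rho$ powers $\mu$ of $\mu_0$ divide $l^w$. Counting pairs shows that, for at least $\frac\rho2x^{3/2}$ classes of level $M$, at least $m$ of the images under these $\pi_\mu$ are exceptional. By the pigeonhole principle, there are fixed distinct powers $\mu_1,\dots,\mu_m$ of $\mu_0$ and a set $\mathcal S$ of $\gg x^{3/2}$ forms with $|d|\le x$ such that:
\begin{itemize}
\item the images of every $P\in\mathcal S$ under $\pi_{\mu_1},\dots,\pi_{\mu_m}$ are exceptional;
\item the roots of all $P\in\mathcal S$ lie on one branch over a fixed disc $|j-j_0|\le\epsilon$, where the disc $|j-j_0|\le9\epsilon$ avoids $0$ and $1728$.
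\end{itemize}

Write $\tilde f=\sum_{b=1}^t\omega_bg_b$ in a basis with rational coefficients, with $\omega_1\ne0$. By the choice of $\mu_0$, the $\ell=mt$ forms $g_{ib}(z)=g_b(\mu_iz)$ are linearly independent. We scale the basis so that Sections~\ref{sec ode} and~\ref{sec zero} apply to them. Let $P\in\mathcal S$ and $\tau=\tau_P$. By Lemma~\ref{lem formula} and \eqref{eq symmetries}, the numbers
\begin{equation}\label{eq relations}
z_i=\sum_{b=1}^t\big(\omega_b\,\Xi_{g_{ib}}(\tau)+\overline\omega_b\,\Xi_{g_{ib}}(-\overline\tau)\big),\qquad 1\le i\le m,
\end{equation}
lie in a number field $E_P$ of degree at most $2x^{m\eta}=2x^{1/(24e_0)}$.

We now put
\[
\delta=\lceil x^{1/(12e_0)}\rceil,\qquad\Lambda=\delta^{7e_0-1}n ,
\]
where $x$ is large and $n$ is large in terms of $x$. Implied constants are independent of $x$ and $n$.

\subsection{The auxiliary polynomial}
For $\tau\in\H$ let $U_\tau\subset U\times U$ be defined by the equations
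\[
\sum_b\big(\omega_b(\vartheta^{k-1}p_{ib})(\tau)+\overline\omega_b(\vartheta^{k-1}p'_{ib})(-\overline\tau)\big)=0,\qquad1\le i\le m.
\]
After multiplication by $v^{k-1}$, they express the constant terms of the $p_{i1}$ as polynomials in $u$, $v$ and the other coordinates. So the union of all $U_\tau$ lies in the image of a fixed polynomial map in $2\nu-m+2$ variables. Consequently there are $O(\delta^{2\nu-m+2})$ points of this union such that, on polynomials of degree at most $\delta$, evaluation at any point of the union is a linear combination of the evaluations at these points.

Let $\Phi\in\Z[j,j',X,X']$ have degree at most $n$ in $(j,j')$ and at most $\delta$ in $(X,X')$, with coefficients in $[0,e^n]$. The logarithm of the number of choices is $\gg\delta^{2\nu}n^3$. Use the local coordinates $\zeta=(j-j_0)/\epsilon$ and $\zeta'=(j'-\overline{j_0})/\epsilon$ on the chosen branch and on its mirror image. For each selected point $(p,p')$, the function
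\[
\varphi_{p,p'}=\Phi\big(j,j',X(\tau,p),X(\tau',p')\big)
\]
is holomorphic and at most $e^{O(n)}$ for $|\zeta|,|\zeta'|\le9$. Record its Taylor coefficients of total degree less than $\Lambda$ up to an error $9^{-\Lambda}$. The logarithm of the number of possible records for all selected points is
\[
\ll\delta^{2\nu-m+2}\Lambda^3=\delta^{2\nu-1}n^3 .
\]
So two choices have the same record. Their difference is a non-zero $\Phi$ with $|\varphi_{p,p'}|\le e^{O(n)}3^{-\Lambda}$ for $|\zeta|,|\zeta'|\le3$.

Divide $\Phi$ by the greatest common divisor $\Phi_0\in\Z[j,j']$ of its coefficients. By Gelfond's inequality, the quotient has coefficients of size $e^{O(n)}$. The mean of $\log|\Phi_0|$ over any torus of radius $1$ in the coordinates $\zeta,\zeta'$ is at least $-O(n)$, as the leading coefficient of $\Phi_0$ is a non-zero integer. By plurisubharmonicity, the bound $e^{O(n)}3^{-\Lambda}$ therefore persists for $|\zeta|,|\zeta'|\le2$. We denote the quotient again by $\Phi$. For $P\in\mathcal S$ and any fixed $(p,p')\in U_{\tau_P}$, Cauchy's estimate gives
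\begin{equation}\label{eq small2}
\Big|\frac{\partial^s\partial'^{s'}}{s!\,s'!}\varphi_{p,p'}(\tau_P,-\overline\tau_P)\Big|\le e^{-\Lambda}\qquad(s+s'\le n).
\end{equation}

\subsection{Vanishing at the CM points}
Fix $P\in\mathcal S$ and put $y=(\tau_P,-\overline\tau_P)$. Let $\xi_{ib}$ and $\xi'_{ib}$ be the linear forms of Lemma~\ref{lem linear form} at these two points. For $T=(T_0,\dots,T_t,T_1',\dots,T_t')\in\C^{2t+1}$ let $Z_T\subset\C^{2\nu}$ be given by
\[
\xi_{i1}+\sum_{b\ge2}T_b\,\xi_{ib}+\sum_{b\ge1}T_b'\,\xi'_{ib}=T_1z_i,\qquad1\le i\le m.
\]
It has codimension $m$, and it projects onto both factors if $T_0T_1'=1$. Let $T^*$ be the point with
\[
T_0=\omega_1/\overline\omega_1,\qquad T_1=1/\omega_1,\qquad T_b=\omega_b/\omega_1\quad(b\ge2),\qquad T_b'=\overline\omega_b/\omega_1 .
\]
By \eqref{eq relations}, $Z_{T^*}$ corresponds to $U_{\tau_P}$ in the coordinates $(p,p')$.

Restrict the polynomials $\frac1{s!s'!}(\partial^s\partial'^{s'}\Phi)(y,X,X')$ with $s+s'\le n$ to $Z_T$, by eliminating the $m$ variables $X_{i1,k-1}$. Their coefficients with respect to the remaining variables are polynomials in $T$ of degree at most $\delta$ over $L=E_PF(\tau_P)F(-\overline\tau_P)$. Clear denominators by applying Lemma~\ref{lem derivatives} in both variables, and adjoin the polynomial $T_0T_1'-1$. We obtain a finite set $\mathcal F\subset\mathcal O_L[T]$.

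The field $L$ has degree $\ll[E_P:\Q]$ over both $\Q(j(\tau_P))$ and $\Q(j(-\overline\tau_P))$. So by \eqref{eq height} the coefficients in $\mathcal F$ have bounds $B_\sigma$ with
\[
\sum_\sigma\log B_\sigma\ll n\delta\,[E_P:\Q]\,x^{\frac12+\frac1{24e_0}}\ll n\delta^{6e_0+2}.
\]
By \eqref{eq small2} and interpolation at finitely many points of $Z_{T^*}$, we have $|\Psi(T^*)|\le e^{-\Lambda/2}$ for all $\Psi\in\mathcal F$.

Suppose that $\mathcal F$ has no common zero. By Koll\'ar's effective Nullstellensatz \cite{Kollar}, $1$ then lies in the span of the monomial multiples of elements of $\mathcal F$ of degree at most $\delta^{2t+1}$. Lemma~\ref{lem liouville}, with $w\ll\delta^{(2t+1)^2}=\delta^{e_0-4}$, gives
\[
\max_{\Psi\in\mathcal F}|\Psi(T^*)|\ge\exp\big(-O(n\delta^{7e_0-2})\big)=\exp(-O(\Lambda/\delta)),
\]
a contradiction. Hence $\mathcal F$ has a common zero $T$, and all derivatives of $\Phi$ of order at most $n$ vanish on $\{y\}\times Z_T$. Thus $y\in\Sigma$, unless $y$ lies above a modular curve of level at most $n_0$. Since $\mathcal S$ is finite, one value of $n$ works for all $P\in\mathcal S$.

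\subsection{Counting conjugates}
If $y$ lies above such a modular curve, then $-\overline\tau_P=\alpha\tau_P$ for one of finitely many matrices $\alpha$. So $\tau_P$ lies on one of finitely many geodesics, which accounts for only $O(x)$ forms. We discard these. We also discard the $o(x^{3/2})$ forms with $|d|<x^{1-\varepsilon}$ or with content greater than $x^\varepsilon$. There remain $\gg x^{3/2-\varepsilon}$ distinct singular moduli $j(\tau_P)$, each of degree $\gg x^{1/2-2\varepsilon}$.

If $j(\tau_P)=j(\mathfrak a)$ for an ideal class $\mathfrak a$, then $y$ lies above $(j(\mathfrak a),j(\mathfrak a^{-1}))$. The conjugates of this pair include $(j(\mathfrak{ab}),j(\mathfrak a^{-1}\mathfrak b))$ for every class $\mathfrak b$ of the same order. Such a pair determines the order and $\mathfrak a^2$, so by genus theory it arises from $O(x^\varepsilon)$ classes $\mathfrak a$. As $\Sigma$ is stable under conjugation, we obtain $\#\Sigma\gg x^{2-4\varepsilon}$. On the other hand, Proposition~\ref{prop zero} gives $\#\Sigma\ll\delta^m\ll x^{7/4}$. For $\varepsilon<1/16$ and large $x$ this is a contradiction, and Theorem~\ref{thm almost all} is proved. \qed

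\end{document}
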